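\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Weierstrass divisor in the projectivized Hodge bundle]{The Weierstrass divisor in the projectivized Hodge bundle as a resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gheorghita's formula for the class of the divisor in $\P\ov{\calH}_g$ of differentials vanishing at a Weierstrass point. Up to boundary components, this divisor is cut out by the resultant of the differential and the Wronskian. The multiplicities of those components all come from one Vandermonde determinant.
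\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 2$, and let $\ov{\calH}_g$ be the Hodge bundle over $\ov{\M}_g$, whose fiber at a stable curve $C$ is the space of sections of the dualizing sheaf $K_C$. The lines in these fibers form a projective bundle $\P\ov{\calH}_g$, which compactifies the space $\P\calH_g$ of canonical divisors on smooth curves. We write $\eta$ for the class of its tautological bundle $\calO(-1)$, and $\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$ for the usual classes pulled back from $\ov{\M}_g$.

Weierstrass points and zeros of differentials both give natural effective divisors. Cukierman \cite{Cuk} found the class of the divisor $W\subset\ov{\M}_{g,1}$ of Weierstrass points, and Korotkin and Zograf \cite{KZ} found the class of the divisor in $\P\ov{\calH}_g$ of differentials with a double zero. Gheorghita studied the divisor
\[
D:=\ov{\big\{(C,\omega)\in\P\calH_g \;\big|\; \omega \text{ vanishes at a Weierstrass point of } C\big\}}\subset\P\ov{\calH}_g .
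\]
The purpose of this paper is to give a simpler proof of her main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Ghe}}]\label{main}
For every $g\geq2$, the class of $D$ in $\Pic(\P\ov{\calH}_g)\otimes\Q$ is
\[
[D]=-(g-1)g(g+1)\eta+2(3g^2+2g+1)\lambda-\frac{g(g+1)}{2}\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}(g+3)i(g-i)\delta_i .
\]
\end{theorem}

The original proof uses test curves, the two classes just mentioned, and the compactification of strata from \cite{BCGGM}. Gheorghita and Tarasca \cite{GT} gave two more proofs, valid for $k$-differentials, and van der Geer and Kouvidakis rederived the formula in an appendix to \cite{GK}. The closest to ours is the short proof in \cite[\S3]{GT}, which intersects $W$ with an incidence divisor and pushes forward. It takes the boundary behavior of Weierstrass points from two earlier theorems. One is Cukierman's formula. The other is a theorem of Eisenbud and Harris on limit linear series \cite[Theorem 1.1]{EH87}, which keeps Weierstrass points away from a general separating node.

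We need neither theorem, and we use no test curves, limit linear series, or spaces of pointed stable curves. Instead we observe that near a general separating node $xy=t$, between components of genera $i$ and $h$, the Hodge bundle has a basis whose members are unit multiples of
\[
x\frac{dx}{x},\ \dots,\ x^i\frac{dx}{x},\qquad y\frac{dx}{x},\ \dots,\ y^h\frac{dx}{x}.
\]
These monomials are eigenfunctions of $x\partial_x-y\partial_y$ with distinct eigenvalues, so the Wronskian is itself a monomial times a unit. This is Lemma \ref{node}, and it is the only study of a degeneration that the proof requires.

Several ingredients come from earlier work. The Chern class computation \eqref{class} is in substance that of \cite[\S3]{GT}. The Wronskian was the basis of \cite{Cuk}; for its extension to singular curves see \cite{WL,GR}. The geometric content of Lemma \ref{node} is known from \cite{Cuk,EH87} (see also \cite[Proposition 3.1]{CEG}), and our contribution is its direct proof. The basis above is an explicit relative of the adapted bases of \cite{EH86}. The Vandermonde argument is the classical computation of the Weierstrass weight at a smooth point, carried out here in two variables; compare the slope formula in \cite{Ami}.

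\section{Preliminaries}

We work over $\mathbb{C}$ and on moduli stacks. Thus $\delta_i$ is the class of the boundary divisor $\Delta_i$, which is cut out at a one-nodal curve by the smoothing parameter $t$ of the node $xy=t$. Set $N=g(g+1)/2$. For a family $\pi\colon\calX\to B$ of stable curves of genus $g$, let $K$ be the relative dualizing sheaf. We omit pullbacks from the notation. Like the earlier proofs, ours uses two classical facts.
\begin{itemize}
\item[(A)] Mumford's relation: $\pi_*(c_1(K)^2)=12\lambda-\sum_{i\geq0}\delta_i$ \cite[Theorem 5.10]{Mum}.
\item[(B)] A general smooth curve of genus $g$ has $g^3-g$ distinct Weierstrass points \cite[Chapter 2, \S4]{GH}.
\end{itemize}

We next recall the Wronskian. A local generator $\tau$ of $K$ defines a derivation $\theta$ along the fibers by $df=\theta(f)\tau$. At a node $xy=t$ one can take
\[
\tau=\frac{dx}{x}=-\frac{dy}{y},\qquad \theta=x\partial_x-y\partial_y .
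\]
Given a local basis $f_1\tau,\dots,f_g\tau$ of $\pi_*K$, put
\[
w=\det\big(\theta^kf_j\big)_{0\leq k<g,\ 1\leq j\leq g}\;\tau^N .
\]
By the Leibniz rule this does not depend on $\tau$, and a change of basis multiplies it by the determinant of that change. So $w$ is a global section of $K^N\otimes(\det\pi_*K)^{-1}$, compatible with base change. On a smooth fiber its zeros are the Weierstrass points. On any irreducible fiber it has finitely many zeros, because linearly independent holomorphic functions on a disc have nonzero Wronskian.

Finally, let $\rho\colon Z\to U$ be finite and flat with $U$ smooth, and let $s$ be a section of a line bundle $L$ on $Z$. The \emph{norm} of $s$ is the determinant of the multiplication map $s\colon\rho_*\calO_Z\to\rho_*L$. It is a section of a line bundle of class $\rho_*(c_1(L)\cap[Z])$, it commutes with base change, and it vanishes exactly at the images of the zeros of $s$. When $U$ is a disc, its order at the origin is the length there of the cokernel of the multiplication map (see \cite[\S1.4 and Appendix A]{Ful}).

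\section{The class of $D$}

We begin with the local computation. Let $C=C_1\cup_qC_2$, where $C_1$ and $C_2$ are smooth of genera $i\geq1$ and $h=g-i\geq1$. Assume that $q$ is a Weierstrass point of neither component. This means that a nonzero holomorphic differential on $C_1$ (resp.\ $C_2$) vanishes at $q$ to order less than $i$ (resp.\ $h$). Let $\pi\colon\calX\to T$ be a smoothing of $C$ over a small disc, given near $q$ by $xy=t$, with $C_1=\{y=0\}$ and $C_2=\{x=0\}$.

\begin{lemma}\label{node}
Near $q$, the Wronskian $w$ is a unit multiple of $x^{\binom{i+1}{2}}y^{\binom{h+1}{2}}(dx/x)^N$.
\end{lemma}

\begin{proof}
Put $e_n=x^n$ and $e_{-n}=y^n$ for $n\geq0$, so that $\theta e_n=ne_n$ for all $n\in\mathbb{Z}$. Every monomial in $x,y$ is uniquely a power of $t$ times some $e_n$. Hence a section of $\pi_*K$ has a unique expansion
\[
\sum_{n\in\mathbb{Z}}c_n(t)\,e_n\,\frac{dx}{x}
\]
near $q$. Here $c_0=0$, since up to a constant factor $c_0(t)$ is the period over the vanishing cycle, which bounds in the fiber.

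Let $S=\{-h,\dots,-1,1,\dots,i\}$. Up to sign, the $c_n(0)$ with $n\in S$ are the first $i$ Taylor coefficients at $q$ of the differential on $C_1$ and the first $h$ of the differential on $C_2$. By the assumption on $q$, they are linear coordinates on $H^0(K_C)=H^0(K_{C_1})\oplus H^0(K_{C_2})$. After shrinking $T$, the functionals $c_n$ with $n\in S$ therefore form a basis of $(\pi_*K)^\vee$. The dual basis $\sigma_s=f_s\,dx/x$, $s\in S$, satisfies
\begin{equation}\label{basis}
f_s=e_s+\sum_{n>i}c_{s,n}(t)\,x^n+\sum_{n>h}c_{s,-n}(t)\,y^n .
\end{equation}

We claim that $e_s$ divides $f_s$. By symmetry we may take $s>0$. Suppose that $\sigma_s$ vanishes along $C_2=\{x=0\}$ to order exactly $m<s$. Then $t^{-m}\sigma_s$ restricts to a nonzero holomorphic differential on $C_2\setminus\{q\}$. The term $e_s$ and the first sum in \eqref{basis} are divisible by $x^s$, so they contribute nothing to this restriction. The second sum contributes only terms $y^n\,dy/y$ with $n>h$. The differential thus extends over $q$ with a zero of order at least $h$, contrary to our assumption. This proves the claim.

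So $f_s=e_su_s$ with $u_s$ holomorphic, and $u_s(q)=1$ by \eqref{basis}. Since $\theta^kf_s=e_s(\theta+s)^ku_s$, we get
\[
\det\big(\theta^kf_s\big)=\Big(\prod_{s\in S}e_s\Big)\det\big((\theta+s)^ku_s\big).
\]
The product is $x^{\binom{i+1}{2}}y^{\binom{h+1}{2}}$. The vector field $\theta$ vanishes at $q$, so the value of the last factor at $q$ is the Vandermonde determinant $\det(s^k)_{0\leq k<g,\,s\in S}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\subset\P\ov{\calH}_g$ be the open set of pairs $(C,\omega)$ for which $\omega$ has finitely many zeros. Its complement lies in the boundary and contains no $\Delta_i$. It therefore has codimension at least two, and we may compute divisor classes on $U$.

On the universal curve $\pi\colon\calX\to U$, the tautological differential vanishes along a divisor $Z$ of class $c_1(K)-\eta$. As $Z$ contains no component of a fiber, it is finite and flat over $U$. Define the \emph{resultant} $R$ to be the norm of $w|_Z$. It vanishes at $(C,\omega)$ exactly when $\omega$ and $w$ have a common zero on $C$. By (A), it is a section of a line bundle of class
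\begin{equation}\label{class}
\begin{aligned}
\pi_*\big((c_1(K)-\eta)(Nc_1(K)-\lambda)\big)
&=N\Big(12\lambda-\sum_{i\geq0}\delta_i\Big)-(2g-2)(\lambda+N\eta)\\
&=-(g^3-g)\eta+2(3g^2+2g+1)\lambda-N\sum_{i\geq0}\delta_i .
\end{aligned}
\end{equation}
It remains to find the divisor of $R$.

\medskip
\noindent\textit{Irreducible curves.}
Let $C$ be smooth, or irreducible with one node. Then $|K_C|$ has no base points; in the nodal case it pulls back to a complete series of degree $2g-2$ on a curve of genus $g-1$. A general $\omega$ thus avoids the finitely many zeros of $w$, so $R$ is not identically zero on $\P H^0(K_C)$. In particular, $\Delta_0$ does not occur in $\dv R$.

Over $\M_g$ the zero set of $R$ is $D$. Since it contains no fiber, every component of $D$ dominates $\M_g$. For general $C$, the restriction of $R$ to $\P H^0(K_C)$ is a form of degree $g^3-g$, by \eqref{class}. It vanishes on the hyperplane $\{\omega(p)=0\}$ for each of the $g^3-g$ Weierstrass points $p$ given by (B). These hyperplanes are distinct, because the canonical map is an embedding if $g\geq3$, and a double cover ramified at the points $p$ if $g=2$. The form therefore has no repeated factor, and every component of $D$ occurs in $\dv R$ with multiplicity one.

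\medskip
\noindent\textit{Reducible curves.}
Let $i\geq1$, let $C=C_1\cup_qC_2$ be general with components of genera $i$ and $h=g-i$, and take a smoothing $\calX\to T$ as in Lemma \ref{node}. By the lemma, on the smooth surface $\calX$ we have
\[
\dv w=\binom{h+1}{2}C_1+\binom{i+1}{2}C_2+W',
\]
where $W'$ is effective and misses $q$. So $W'\cap C$ is a finite set of smooth points of $C$. The canonical series of $C_1$ and $C_2$ have no base points, so a general $\omega_0\in H^0(K_C)$ has no zero in this set.

Extend $\omega_0$ to a section $\omega$ of $\pi_*K$. This lifts $T$ to an arc in $U$, transverse to $\Delta_i$ at $(C,\omega_0)$. That point is not on $D$, since $C$ and $\omega_0$ are general. The multiplicity $m_i$ of $\Delta_i$ in $\dv R$ is then the order of $R$ along the arc. This order is $\sum_{p\in C}\dim\calO_{\calX,p}/(\omega,w)$, the intersection number of $\dv\omega$ and $\dv w$ along $C$. The divisor $W'$ contributes nothing, and $K$ has degrees $2i-1$ and $2h-1$ on $C_1$ and $C_2$. Hence
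\[
m_i=(2i-1)\binom{h+1}{2}+(2h-1)\binom{i+1}{2}.
\]

We have shown that $\dv R=D+\sum_{i\geq1}m_i\Delta_i$. Since $N=\binom{h+1}{2}+\binom{i+1}{2}+ih$,
\[
N+m_i=ih(h+1)+ih(i+1)+ih=(g+3)i(g-i).
\]
Subtracting $\sum_{i\geq1}m_i\delta_i$ from \eqref{class} now gives the theorem.
\end{proof}

We end with a check in the lowest genus.

\begin{example}
Let $g=2$. Near a separating node, Lemma \ref{node} says that $w$ is a unit times $xy=t$. Both zeros of a general differential tend to the node, so $m_1=2$ and
\[
[D]=-6\eta+34\lambda-3\delta_0-5\delta_1 .
\]
In this genus $D$ is the divisor of differentials with a double zero. The relation $10\lambda=\delta_0+2\delta_1$ turns our expression into $-6\eta+24\lambda-2\delta_0-3\delta_1$, which is the class found in \cite{KZ}.
\end{example}

\end{document}
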